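\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{vthm}{Theorem}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\sol}{\mathcal{S}}

\title[Nonexpanding attractors: a short proof]{Nonexpanding Attractors: A Short Proof of Conjugacy to Algebraic Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of A.~W.~Brown: a topologically mixing
hyperbolic attractor with one-dimensional unstable manifolds is either
expanding or conjugate to a leaf-wise hyperbolic automorphism of a toral
solenoid. In the nonexpanding case, a pigeonhole argument shows that some
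nonzero time of the flow along unstable manifolds preserves every stable
manifold. Summing a geometric series then shows that the flow has compact
closure, and this closure is the solenoid. No universal cover, global product
structure or shadowing argument is needed.
\end{abstract}

\maketitle

\section{Introduction}

Hyperbolic systems with one-dimensional unstable manifolds are topologically
rigid, and in several settings they are known to be conjugate to explicit
models. The classical instance concerns Anosov diffeomorphisms.

\begin{vthm}[Franks \cite{Franks}, Newhouse \cite{Newhouse}]\label{thm:FN}
An Anosov diffeomorphism of a closed connected manifold whose stable or
unstable bundle has rank one is topologically conjugate to a hyperbolic
automorphism of a torus.
\end{vthm}

For attractors other models appear. A hyperbolic attractor is
\emph{expanding} when its topological dimension equals the rank of its unstable
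bundle $E^u$. Williams \cite{Williams} described such attractors as inverse
limits of maps of branched manifolds. Brown proved that when $E^u$ has rank
one, all the remaining mixing attractors are algebraic. The purpose of this
article is to give a simpler proof of his theorem.

\begin{theorem}[{Brown \cite[Theorem 1.1]{Brown}}]\label{thm:main}
Let $f\colon U\to M$ be a $C^r$ embedding, $r\ge1$, of an open subset of a
manifold $M$. Let $\Lambda\subset U$ be a compact, topologically mixing
hyperbolic attractor with $\dim E^u=1$. If $\Lambda$ is not expanding, then it
is homeomorphic to a toral solenoid, and $f|_\Lambda$ is conjugate to a
leaf-wise hyperbolic automorphism of that solenoid (see
Section~\ref{sec:sol}). If $\Lambda$ is locally connected, then it is
homeomorphic to a torus, and $f|_\Lambda$ is conjugate to a hyperbolic toral
automorphism.
\end{theorem}

Brown's proof takes place in the universal cover of the basin of $\Lambda$. He
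collapses the maximal stable sets with global product structure, metrizes the
quotient, and asks whether the fundamental group acts on it properly
discontinuously. When it does not, he establishes a global product structure,
writes the fundamental group as a direct limit using a Markov partition,
constructs a matching cover of a solenoid, and applies a global shadowing lemma
in both directions. The last step follows Hiraide's proof \cite{Hiraide} of
Theorem~\ref{thm:FN}. Gogolev \cite{Gogolev} and Nekrashevych
\cite{Nekrashevych} have extended Theorem~\ref{thm:FN} to Anosov
homeomorphisms and to locally connected Smale spaces, also by way of a cover
with global product structure. We know of no other proof of
Theorem~\ref{thm:main} in full generality.

Our proof stays on a compact space. Up to orientation, the Ruelle--Sullivan
measures turn the unstable manifolds into the orbits of a flow with
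$f\phi_t=\phi_{\lambda t}f$. If $\Lambda$ is not expanding, there are three
steps.
\begin{enumerate}
\item There is a time $\tau>0$ such that $\phi_\tau$ moves every point a
bounded distance inside its own stable set (Proposition~\ref{prop:tau}).
\item Hence $\phi_{\lambda^n\tau}$ tends to the identity exponentially fast.
Expanding real numbers in base $\lambda$ shows that the closure of $\{\phi_t\}$
is a compact group $G$ (Proposition~\ref{prop:compact}).
\item The group $G$ is a copy of $\Lambda$ on which $f$ is an automorphism, and
finitely many characters exhibit it as a toral solenoid
(Proposition~\ref{prop:conj} and Lemmas~\ref{lem:small} and~\ref{lem:sol}).
\end{enumerate}
Apart from textbook facts, the only result we quote is the theorem of Ruelle
and Sullivan, on which Brown's proof also rests.

Several ingredients have earlier sources. Marcus \cite{Marcus} studied flows
along the unstable manifolds of attractors and discussed their equicontinuity.
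The use of an invariant measure to prolong stable holonomy comes from
\cite{Hiraide} and \cite{Brown}. The summation in step (2) is modelled on the
construction of continuous eigenfunctions for substitutions and tilings by Host
\cite{Host} and Solomyak \cite{Solomyak}. Passing from an equicontinuous flow
to a compact group is classical, and Lemma~\ref{lem:sol} belongs to the circle
of Lawton's structure theorem \cite{Lawton}. Our contribution is step (1),
together with the observation that it can replace the covering space and
shadowing arguments.

\section{Hyperbolic dynamics}\label{sec:hyp}

Let $\Lambda$ be a compact hyperbolic attractor for a $C^1$ embedding $f$, with
$\dim E^u=1$. Let $d$ be the distance of an adapted Riemannian metric,
truncated at $1$. For $x\in\Lambda$ put
\[
W^s_\epsilon(x)=\{y\in\Lambda\mid d(f^nx,f^ny)\le\epsilon\text{ for all }n\ge0\},
\]
and define $W^u_\epsilon(x)$ in the same way with $f^{-1}$. Note that we take
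these sets inside $\Lambda$.

\subsection{Local product structure}
The following facts are standard; see \cite{KH}. They hold for every small
enough $\epsilon>0$ and some $\kappa\in(0,1)$.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} If $y\in W^s_\epsilon(x)$, then
$d(f^nx,f^ny)\le\kappa^nd(x,y)$ for $n\ge0$. Moreover $f|_\Lambda$ is
expansive: $W^s_\epsilon(x)\cap W^u_\epsilon(x)=\{x\}$.
\item\label{H2} For nearby $x,y\in\Lambda$, the set
$W^s_\epsilon(x)\cap W^u_\epsilon(y)$ is a single point $[x,y]$. Let $I$ and
$S$ be small open neighborhoods of $p$ in $W^u_\epsilon(p)$ and
$W^s_\epsilon(p)$. Then the bracket maps $I\times S$ homeomorphically onto an
open subset of $\Lambda$. Two points $z,z'$ of this subset have the same
$I$-coordinate exactly when $z'\in W^s_\epsilon(z)$.
\item\label{H3} The unstable manifolds partition $\Lambda$ into injectively
immersed copies of $\R$ tangent to $E^u$. If $I$ is an arc, the sets $[I,y]$,
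$y\in S$, are open arcs of these lines and vary continuously with $y$.
\end{enumerate}

\subsection{Disintegration of the measure of maximal entropy}
We use the unstable factors of the measure of maximal entropy. They exist for
basic sets of every dimension. See \cite[Section 3]{KP} for a construction that
involves only the restriction $f|_\Lambda$.

\begin{theorem}[Ruelle, Sullivan \cite{RS}]\label{thm:RS}
Suppose that $f|_\Lambda$ is topologically mixing, and let $\log\lambda>0$ be
its topological entropy. Each unstable manifold carries a Borel measure $\mu$
such that
\begin{enumerate}[label=\emph{(\roman*)}]
\item $\mu$ is finite on compact arcs and positive on nonempty open arcs;
\item $\mu(f(E))=\lambda\,\mu(E)$ for every Borel subset $E$ of an unstable
manifold;
\item $\mu([E,y])=\mu(E)$ for $I,S$ as in \ref{H2}, Borel $E\subset I$, and
$y\in S$.
\end{enumerate}
\end{theorem}

These measures have no atoms. Indeed, by (i), (iii) and compactness, the masses
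of single points of $\Lambda$ are uniformly bounded, while by (ii) the map $f$
multiplies them by $\lambda>1$.

\section{Toral solenoids}\label{sec:sol}

An integer $k\times k$ matrix $A$ with $\det A\ne0$ acts on $\T^k=\R^k/\Z^k$.
The associated \emph{toral solenoid} and its shift automorphism are
\begin{gather*}
\sol_A=\{(x_0,x_1,\dots)\mid x_j\in\T^k,\ Ax_{j+1}=x_j\},\\
\sigma_A(x_0,x_1,\dots)=(Ax_0,x_0,x_1,\dots).
\end{gather*}
As in \cite{Brown}, $\sigma_A$ is called \emph{leaf-wise hyperbolic} if no
eigenvalue of $A$ has modulus one. We will recognize these systems by the
following criterion.

\begin{lemma}\label{lem:sol}
Let $\alpha$ be an expansive automorphism of a nontrivial compact connected
metrizable abelian group $G$ with identity $e$. Suppose that $e$ has an open
neighborhood $V$ such that, for every subgroup $K\subset V$, we have
$\alpha^n\to e$ uniformly on $K$ as $n\to+\infty$. Then $(G,\alpha)$ is
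isomorphic to a leaf-wise hyperbolic $(\sol_A,\sigma_A)$. If $G$ is locally
connected, then $|\det A|=1$ and $(G,\alpha)$ is isomorphic to $(\T^k,A)$.
\end{lemma}

\begin{proof}
Characters separate the points of $G$, and $G\setminus V$ is compact. So there
is a continuous homomorphism $\chi\colon G\to\T^m$ whose kernel $K$ lies in
$V$. The subgroups $\chi(\alpha^nK)$ shrink to $0$, and a small neighborhood of
$0$ in $\T^m$ contains no nontrivial subgroup. Hence $\chi(\alpha^NK)=0$ for
some $N\ge1$. Put
\[
p=(\chi,\chi\alpha,\dots,\chi\alpha^{N-1})\colon G\to\T^{mN}.
\]
Then $\ker p\subset K$, and therefore $\alpha(\ker p)\subset\ker p$. The image
of $p$ is a closed connected subgroup of a torus, so we may identify it with
some $\T^k$. Thus $p\alpha=Ap$ for an endomorphism $A$ of $\T^k$. Since $A$ is
onto, $\det A\neq0$.

Define $P\colon G\to\sol_A$ by $P(g)=(p(\alpha^{-j}g))_{j\ge0}$. This is a
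continuous homomorphism with $P\alpha=\sigma_AP$. It is injective because its
kernel lies in $\bigcap_{j\ge0}\alpha^jK=\{e\}$. Each $p\alpha^{-j}$ is onto,
so the compact image of $P$ is dense. Hence $P$ is an isomorphism.

For $u\in\R^k$ let $\theta(u)\in\sol_A$ be the sequence $(A^{-j}u)_{j\ge0}$
reduced mod $\Z^k$, so that $\sigma_A\theta(u)=\theta(Au)$. If $A$ had an
eigenvalue of modulus one, some $u\neq0$ would have $\{A^nu\}_{n\in\Z}$
bounded. For small $c>0$, the whole orbit of $\theta(cu)\ne0$ would then stay
as close to $0$ as we please. This contradicts expansiveness.

Finally, let $\Sigma=\{x\in\sol_A\mid x_0=0\}$. The map
$(u,x)\mapsto\theta(u)+x$ is a homeomorphism from
$(-\frac12,\frac12)^k\times\Sigma$ onto an open subset of $\sol_A$. If $G$ is
locally connected, so is $\Sigma$. Being compact and totally disconnected,
$\Sigma$ is then finite. But its $j$th coordinate takes $|\det A|^j$ values.
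So $|\det A|=1$, and $x\mapsto x_0$ identifies $\sigma_A$ with $A$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Throughout this section $f$ and $\Lambda$ are as in Theorem~\ref{thm:main}.

\subsection{Preliminaries}
We first orient the unstable manifolds. Extend $E^u$ to a continuous line field
near $\Lambda$, and give its orientation double cover the lifted Riemannian
metric. Let $\pi\colon X\to\Lambda$ be the part of this cover over $\Lambda$.
Near $X$, the map $f$ lifts to an embedding $F$ that transports the
orientations of $E^u$ by $Df$. Then $X$ is a hyperbolic attractor for $F$,
though not necessarily a mixing one. Fix $\epsilon<1$ and $\kappa$ so that
\ref{H1}--\ref{H3} hold for $F$.

The deck transformation $J\colon X\to X$ is an isometric involution without
fixed points, and it commutes with $F$. The unstable lines of $X$ are
continuously oriented. This orientation is preserved by $F$ and reversed by
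$J$. Each line projects bijectively to an unstable line of $\Lambda$, so we may
lift $\mu$ to it.

We measure stable distances in $X$ by
\[
d^s(x,y)=\sup_{n\ge0}\kappa^{-n}d(F^nx,F^ny)\in[0,\infty].
\]
This is a $J$-invariant metric that may take the value $\infty$, and
$d\le d^s$. By \ref{H1}, $d^s(x,y)\le\epsilon$ exactly when
$y\in W^s_\epsilon(x)$, and in that case $d^s(x,y)=d(x,y)$. Directly from the
definition,
\begin{equation}\label{eq:back}
d^s(F^{-1}x,F^{-1}y)=\max\{d(F^{-1}x,F^{-1}y),\ \kappa^{-1}d^s(x,y)\}.
\end{equation}
So $F$ contracts $d^s$ by the factor $\kappa$ at least, and $F^{-1}$ is
uniformly continuous for $d^s$.

\subsubsection{The unstable flow}
Let $\phi_tx$ be the point at signed $\mu$-length $t$ from $x$ along its
oriented unstable line. We check that this defines a continuous flow.

Since $\mu$ has no atoms and is positive on arcs, signed $\mu$-length
parametrizes the arc $I$ of \ref{H2} by an interval $(-r,r)$. For small $S$,
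the maps $x\mapsto[x,y]$ with $y\in S$ preserve orientation by continuity, and
they preserve $\mu$ by Theorem~\ref{thm:RS}(iii). Hence every point of $X$ lies
in an open \emph{flow box} $(-r,r)\times S$ with two properties:
\begin{itemize}
\item[---] inside the box, $\phi_t$ adds $t$ to the first coordinate;
\item[---] two points of the box lie in the same \emph{slice} $\{t\}\times S$
exactly when their $d^s$-distance is at most $\epsilon$.
\end{itemize}
By compactness there is $\rho\in(0,\epsilon)$ such that every ball of radius
$\rho$ lies in a flow box and stays in that box under all translations by
$|t|\le\rho$. So $\phi_tx$ is defined and jointly continuous for $|t|\le\rho$,
and hence for all $t$. Each map $t\mapsto\phi_tx$ is a bijection from $\R$ onto
an unstable line.

\begin{lemma}\label{lem:flow}
The flow $\phi$ has the following properties.
\begin{enumerate}[label=\emph{(\alph*)}]
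\item $F\phi_t=\phi_{\lambda t}F$ and $J\phi_t=\phi_{-t}J$.
\item For every $\delta>0$ there is $\eta>0$ such that $d(x,y)<\eta$ implies
$d^s(\phi_tx,y)<\delta$ for some $|t|<\delta$.
\item For every $T>0$ there is $\delta_T\in(0,1)$ such that
$d^s(x,y)<\delta_T$ implies $d^s(\phi_tx,\phi_ty)\le\epsilon$ for all
$|t|\le T$.
\item For every $\delta>0$ there is $R>0$ such that, for all $x,z\in X$, one of
$z$ and $Jz$ has $d^s$-distance less than $\delta$ from some $\phi_sx$ with
$|s|\le R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Theorem~\ref{thm:RS}(ii) and the action of $F$ and $J$ on
orientations.

For (b), flow $x$ to the slice of $y$ in a common flow box. As $x$ and $y$
approach a common point, both the time $t$ required and
$d^s(\phi_tx,y)=d(\phi_tx,y)$ tend to $0$. Compactness makes this uniform.

For (c), flow boxes show that we may take $\delta_\rho=\rho$. Given $T$, choose
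$n\ge0$ with $\lambda^n\rho\ge T$. By \eqref{eq:back} we may choose $\delta_T$
so that $d^s(x,y)<\delta_T$ implies $d^s(F^{-n}x,F^{-n}y)<\rho$. Now use
$\phi_t=F^n\phi_{t/\lambda^n}F^{-n}$ and the fact that $F$ contracts $d^s$.

By (b), it is enough to prove (d) with $d$ in place of $d^s$ and $2\delta$ in
place of $\delta$. Take $\eta\le\delta$ as in (b). Cover $\Lambda$ by finitely
many nonempty open sets, each lifting to two sheets of diameter less than
$\eta$. By mixing, there is $n\ge0$ such that the $f^n$-image of each of these
sets meets all of them. Given $x$ and $z$, we thus find $w\in X$ with
$d(F^{-n}x,w)<\eta$ such that $F^nw$ is within $\eta$ of $z$ or $Jz$. By (b),
$d^s(\phi_tF^{-n}x,w)<\delta$ for some $|t|<\delta$. Applying $F^n$ gives
$d(\phi_{\lambda^nt}x,F^nw)<\delta$, so $R=\lambda^n\delta$ works.
\end{proof}

The proof now divides according to the topology of the slices.

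\subsection{Case 1: every slice is totally disconnected}

\begin{proposition}\label{prop:case1}
In this case $\Lambda$ is expanding and is not locally connected.
\end{proposition}

\begin{proof}
A slice is locally compact and totally disconnected, hence zero-dimensional. So
each flow box has dimension one \cite[Chapters II--III]{HW}. Since $\pi$ is a
local homeomorphism, $\dim\Lambda=1$.

If $\Lambda$ were locally connected, the slices would be locally connected and
hence discrete. Each map $t\mapsto\phi_tx$ would then be an open embedding of
$\R$ in $X$. The orbits would all be open, hence closed, hence compact. This is
impossible, since $\R$ is not compact.
\end{proof}

\subsection{Case 2: some slice is not totally disconnected}
Fix a connected subset $C$ of a slice with more than one point. Then $C$ is
infinite. It is connected for $d^s$, because $d^s=d$ on a slice. By
\eqref{eq:back}, each $F^{-n}C$ is also connected for $d^s$.

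\subsubsection{A time that preserves every stable set}
The next proposition is the heart of the proof. A long backward image of $C$
must come close to itself, which produces a return time $\tau$ at one point.
Connectedness carries this return along a long unstable arc, and the arc passes
near every point.

\begin{proposition}\label{prop:tau}
There are $\tau>0$ and $B<\infty$ such that $d^s(\phi_\tau z,z)\le B$ for all
$z\in X$.
\end{proposition}

\begin{proof}
With the notation of Lemma~\ref{lem:flow}, make three choices in order. Take
$R$ from (d) for $\delta_1$. Put $\delta=\delta_{R+1}<1$. Take $\eta$ from (b)
for $\delta$.

Since $X$ is compact, there is $m$ such that among any $m$ points of $X$ two
are at $d$-distance less than $\eta$. Choose $m$ distinct points of $C$. By
\eqref{eq:back}, for large $n$ their images under $F^{-n}$ have pairwise
$d^s$-distances greater than $1$. Hence there are $x,y\in F^{-n}C$ with
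\[
d(x,y)<\eta\qquad\text{and}\qquad d^s(x,y)>1.
\]
By (b), $d^s(\phi_\tau x,y)<\delta$ for some $|\tau|<1$. Since
$d^s(x,y)>\delta$, we have $\tau\ne0$.

As $F^{-n}C$ is connected for $d^s$, we can join $x$ to $y$ by a finite chain
of points with consecutive $d^s$-distances less than $\delta$. Append the point
$\phi_\tau x$, and let $\ell$ be the total number of steps. Applying (c) to
each step gives
\[
d^s(\phi_sx,\phi_{s+\tau}x)\le\ell\epsilon\qquad\text{for }|s|\le R+1.
\]
In particular $d^s(\phi_sx,\phi_{s\pm\tau}x)\le\ell\epsilon$ for $|s|\le R$ and
both signs.

Now suppose that $d^s(z,\phi_sx)<\delta_1$ for some $|s|\le R$. Using (c) again,
\begin{align*}
d^s(z,\phi_{\pm\tau}z)
&\le d^s(z,\phi_sx)+d^s(\phi_sx,\phi_{s\pm\tau}x)
     +d^s(\phi_{s\pm\tau}x,\phi_{\pm\tau}z)\\
&\le(\ell+2)\epsilon .
\end{align*}
By (a), the same two bounds hold at $Jz$. By the choice of $R$, they therefore
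hold at every point of $X$. Replacing $\tau$ by $|\tau|$ finishes the proof.
\end{proof}

\subsubsection{The closure of the flow}
Give the space of continuous maps $X\to X$ the uniform metric, which is
complete. Write $\|g\|=\sup_zd(gz,z)$. For homeomorphisms we have
$\|gg'\|\le\|g\|+\|g'\|$ and $\|g^{-1}\|=\|g\|$. The distance from $\phi_t$ to
$\phi_s$ is $\|\phi_{t-s}\|$. Let $G$ be the closure of
$\{\phi_t\mid t\in\R\}$.

\begin{proposition}\label{prop:compact}
$G$ is a compact connected abelian group of homeomorphisms of $X$.
\end{proposition}

\begin{proof}
Since $\phi_{\lambda^n\tau}F^n=F^n\phi_\tau$, Proposition~\ref{prop:tau} gives
\[
\|\phi_{\lambda^n\tau}\|=\sup_z d(F^n\phi_\tau z,F^nz)\le B\kappa^n
\qquad\text{for }n\ge0.
\]
Fix $N\ge0$. By the greedy algorithm, every $t\in\R$ can be written as
\[
t=s\pm\sum_{n\ge N}a_n\lambda^n\tau,\qquad |s|<\lambda^N\tau,
\]
where the $a_n$ are integers in $[0,\lambda)$ and only finitely many are
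nonzero. Hence
\[
\|\phi_{t-s}\|\le\frac{\lambda B\kappa^N}{1-\kappa}.
\]
So the whole flow lies within this distance of the compact set
$\{\phi_s\mid|s|\le\lambda^N\tau\}$. As $N$ is arbitrary, the flow is totally
bounded, and $G$ is compact.

Composition is continuous, so $G$ is closed under composition and commutative.
If $\phi_{t_i}\to g$, then $\phi_{-t_i}$ is a Cauchy sequence, and its limit is
an inverse of $g$. The uniform metric is translation invariant on $G$, so $G$
is a topological group. It is connected because the flow is dense in it.
\end{proof}

\subsubsection{The conjugacy}
We will use the following observation twice.
\begin{equation}\label{eq:onto}
\parbox{0.82\textwidth}{A continuous endomorphism of $G$ of the form
$\phi_t\mapsto\phi_{ct}$ on the flow, with $c\ne0$, is onto.}
\end{equation}
Indeed, its image is compact and contains the flow.

\begin{proposition}\label{prop:conj}
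There are a point $o\in X$ and an automorphism $\alpha$ of $G$ such that
$g\mapsto\pi(go)$ is a homeomorphism $G\to\Lambda$ conjugating $\alpha$ to
$f|_\Lambda$. Moreover $\alpha(\phi_t)=\phi_{\beta t}$ with $\beta=\pm\lambda$,
and
\begin{equation}\label{eq:orbit}
d(\alpha^n(g)o,o)=d(F^n(go),F^no)\qquad\text{for all }g\in G,\ n\in\Z.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:flow}(a) and continuity, $Jg=g^{-1}J$ for all $g\in G$. Let
$Y=Gv$ be any orbit of $G$. It is compact, so $\pi(Y)=\Lambda$ by
Lemma~\ref{lem:flow}(d).

Suppose that $z$ and $Jz$ both lie in $Y$. Then $Jz=gz$ for some $g\in G$, and
$g=q^2$ for some $q\in G$ by \eqref{eq:onto}. Hence $J(qz)=q^{-1}Jz=qz$, which
is impossible. So $X$ is the disjoint union of $Y$ and $JY$, and
$\pi\colon Y\to\Lambda$ is a homeomorphism.

If $g\in G$ fixes one point of $Y$, then it fixes $Y$ pointwise by
commutativity. It also fixes $JY$ pointwise, since $gJ=Jg^{-1}$, so $g=e$. Thus
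$g\mapsto\pi(go)$ is a homeomorphism $G\to\Lambda$ for every $o\in Y$.

Let $\bar F$ be whichever of the lifts $F$ and $JF$ of $f$ sends $v$ into $Y$,
say $\bar Fv=av$ with $a\in G$. Conjugation by $\bar F$ sends $\phi_t$ to
$\phi_{\beta t}$ with $\beta=\pm\lambda$. It therefore defines an automorphism
$\alpha(g)=\bar Fg\bar F^{-1}$ of $G$. Since $\beta\ne1$, \eqref{eq:onto} gives
$b\in G$ with $b\,\alpha(b)^{-1}=a$. The point $o=bv$ then satisfies
$\bar Fo=\alpha(b)av=o$. Hence $\bar F^n(go)=\alpha^n(g)o$ for all $g$ and $n$.
Projecting by $\pi$ gives the conjugacy. Equation \eqref{eq:orbit} follows
because $\bar F^n$ is $F^n$ or $JF^n$, and $J$ is an isometry.
\end{proof}

\begin{lemma}\label{lem:small}
The pair $(G,\alpha)$ satisfies the hypotheses of Lemma~\ref{lem:sol}.
\end{lemma}

\begin{proof}
If $\|\alpha^ng\|\le\epsilon$ for all $n\in\Z$, then $go=o$ by \eqref{eq:orbit}
and \ref{H1}, so $g=e$. Thus $\alpha$ is expansive.

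Recall that $g\mapsto go$ is a homeomorphism onto its image. Choose $\delta>0$
so that $\|g\|\le\epsilon/3$ whenever $d(go,o)<\delta$, and also whenever
$g=\phi_t$ with $|t|<\delta$. By Lemma~\ref{lem:flow}(b), there is an open
neighborhood $V$ of $e$ in which every element factors as
\[
g=\phi_tw,\qquad |t|<\delta,\quad w\in G,\quad d^s(wo,o)<\delta .
\]
For any such factorization, $|\beta|>1$ and \eqref{eq:orbit} give
\[
\|\alpha^{-n}(\phi_t)\|\le\epsilon/3\quad\text{and}\quad
\|\alpha^n(w)\|\le\epsilon/3\qquad\text{for all }n\ge0 .
\]

Let $K\subset V$ be a subgroup and let $g\in K$. Factor $g=\phi_tw$ and
$g^2=\phi_{t'}w'$ as above. The element
\[
u=\phi_{2t-t'}=w'w^{-2}
\]
satisfies $\|\alpha^nu\|\le\epsilon$ for all $n\in\Z$: use the first expression
for $n\le0$ and the second for $n\ge0$. So $u=e$, which means $t'=2t$.
Repeating this with $g^2,g^4,\dots$ gives $|2^jt|<\delta$ for all $j$, so $t=0$.

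Thus $d^s(go,o)<\delta$ for every $g\in K$. By \eqref{eq:orbit},
$d(\alpha^n(g)o,o)\le\kappa^n\delta$ for all $g\in K$ and $n\ge0$. Hence
$\alpha^n\to e$ uniformly on $K$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $\Lambda$ is not expanding, or that it is locally connected. By
Proposition~\ref{prop:case1} we are in Case~2. By
Propositions~\ref{prop:compact} and~\ref{prop:conj}, $f|_\Lambda$ is conjugate
to the automorphism $\alpha$ of the compact connected abelian group $G$. By
Lemmas~\ref{lem:small} and~\ref{lem:sol}, $(G,\alpha)$ is a toral solenoid with
a leaf-wise hyperbolic shift. If $\Lambda$ is locally connected, the same
lemmas show that it is a torus with a hyperbolic automorphism.
\end{proof}

\begin{remark}
The set $C$ was used only to prove Proposition~\ref{prop:tau}. So an expanding
attractor as in Theorem~\ref{thm:main} is also algebraic whenever the
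conclusion of that proposition holds for it.
\end{remark}

\end{document}
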